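\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\ddim}{{\rm ddim}}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\title{The Greedy Spanner is Optimal and Light: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser and Solomon proved that the greedy spanner is existentially optimal, or nearly so, and deduced that in doubling metrics the greedy and approximate-greedy $(1+\eps)$-spanners have constant lightness. Their deduction rests on an intricate construction of Gottlieb. The later direct proof of Borradaile, Le and Wulff-Nilsen replaces this construction by a hierarchy of clusters and a system of credits.

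We prove the lightness bound by a one-page exchange argument, which needs neither. Join the endpoints of a well-spread set of spanner edges by a lightest tree that avoids these edges. By a degree count, one of the edges can replace a noticeably longer piece of the tree. Repeating the exchange pays for the whole set.

We give complete proofs of the three theorems of Filtser and Solomon. The last is an $O(n\log n)$-time construction with constant degree and lightness, and we obtain it with the improved lightness $(1/\eps)^{O(\ddim)}$ of Borradaile et al. No earlier result on light spanners is used.
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1~ Graph Spanners.~}
Let $G=(V,E,w)$ be a connected graph with positive edge weights, and write $\delta_G$ for its shortest path distance. A spanning subgraph $H$ is a \emph{$t$-spanner} of $G$ if $\delta_H\le t\cdot\delta_G$. Its quality is measured by its \emph{size} $|H|$ (the number of edges), its maximum \emph{degree}, and its \emph{lightness} $w(H)/w(MST(G))$.

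The \emph{greedy algorithm} of Alth\"ofer et al.\ \cite{ADDJS93} starts from an edgeless graph $H$ and scans the edges of $G$ from lightest to heaviest. It adds $(u,v)$ exactly when $\delta_H(u,v)>t\cdot w(u,v)$. Filtser and Solomon \cite[Theorem 5]{FS20} showed that this algorithm is \emph{existentially optimal}: on a family closed under edge removal, no construction has better worst-case size or lightness.

\medskip
\noindent{\bf 1.2~ Spanners for Euclidean and Doubling Metrics.~}
A metric space has \emph{doubling dimension} at most $\ddim$ if each of its balls is covered by $2^{\ddim}$ balls of half the radius. In Euclidean spaces of fixed dimension, the constant lightness of the greedy $(1+\eps)$-spanner was proved through the leapfrog property \cite{DHN93,DNS95}; the details fill a long chapter of \cite{NS07}. For doubling metrics, Smid \cite{Smid09} obtained lightness $O(\log n)$, and Gottlieb \cite{Got15} designed a different spanner with lightness $(\ddim/\eps)^{O(\ddim)}$.

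Filtser and Solomon extended their optimality theorem to doubling metrics \cite[Theorem 6]{FS20}, and so transferred Gottlieb's bound to the greedy spanner. Their paper culminates in the same bound for the approximate-greedy spanner of \cite{DN97,GLN02}, which also has constant degree and is built in $O(n\log n)$ time \cite[Theorem 7]{FS20}. The transfer is short, but a complete proof along this route must include Gottlieb's theorem.

Borradaile, Le and Wulff-Nilsen \cite{BLW19} analyzed the greedy spanner directly and improved the bound to $(1/\eps)^{O(\ddim)}$. Theirs is the simplest proof that we know of, and recent work still invokes it as a black box \cite{BCF26}. It subdivides the MST, builds a hierarchy of clusters in four phases per level, and checks by cases that the clusters retain enough credit. This suggests the following question.

\begin{question}\label{q}
Is there a short, direct proof that greedy and approximate-greedy spanners of doubling metrics are light?
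\end{question}

\noindent{\bf 1.3~ Our Contribution.~}
We prove all three theorems of \cite{FS20} from one familiar property: a greedy edge has no short detour.
\begin{enumerate}
\item Our main contribution answers Question~\ref{q}. In any $2$-spanner of a doubling metric, the edges without short detours weigh $O(w(MST))$ in total (Theorem~\ref{thm:light}). The proof consists of a degree count, an exchange along a cycle, a geometric series and a packing bound. It takes the place of the main theorem of \cite{Got15} or \cite{BLW19}, and also of the transfer argument of \cite{FS20}.
\item The lightness of the approximate-greedy spanner follows at once. We include an implementation without cluster graphs, so that the running time in Theorem~\ref{thm:fast} is proved here as well. The only spanner result that we import is the standard bounded degree construction, which says nothing about weight.
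\item For existential near-optimality in doubling metrics, a single surjection replaces the separate size and weight lemmas of \cite{FS20}. The basic optimality theorem already has a proof of a few lines. We recall it for completeness and claim no novelty for it.
\end{enumerate}
The bounds themselves are known, and we do not optimize the exponent of $1/\eps$; see \cite{LS19,LS23} for sharper analyses. The numerical corollaries of \cite{FS20} for general graphs need a separate upper bound, such as \cite{CW18,Bod25}, which we do not reprove.

\medskip
\noindent{\bf 1.4~ Related techniques.~}
The closest precedent in spirit is the work of Das, Narasimhan and Salowe \cite{DNS95}, who bound the weight of Euclidean graphs by finding long edges in Steiner minimal trees. Our Steiner trees lie inside the spanner, and their long pieces are found by counting. Paying for a shortcut with the length that it saves is an idea found in the planar analysis of \cite{ADDJS93}, as well as in \cite{Got15,BLW19}; branching in a tree also plays a role in \cite{BLW19}. The cycle form of the greedy property is the weighted girth of Elkin, Neiman and Solomon \cite{ENS15}. The packing of non-parallel edges is standard (cf.\ \cite{Smid09}). The outline of the fast algorithm comes from \cite{DN97,GLN02}, and its use of integer weights from \cite{GLN02}.

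\medskip
\noindent{\bf 1.5~ Organization.~}
Section~\ref{sec:pre} collects the basic facts, and Section~\ref{sec:opt} proves the two optimality theorems. The exchange argument is in Section~\ref{sec:light}, and can be read right after Section~\ref{sec:pre}. Section~\ref{sec:fast} treats the approximate-greedy spanner.

\section{Preliminaries}\label{sec:pre}
We regard a finite metric space $(M,\delta)$ as a complete graph with weights $w=\delta$. The shortest path metric of a graph $H$ is denoted by $M_H$. Let $OPT^{sparse}_t(G)$ and $OPT^{light}_t(G)$ be the least size and the least lightness of a $t$-spanner of $G$. For a family $\cG$, the same symbols denote the suprema over $G\in\cG$.

\subsection{Doubling metrics}
For $n\ge2$ and $\ddim\ge1$, let $\cM(n,\ddim)$ be the family of $n$-point metrics of doubling dimension at most $\ddim$. Balls are closed. By repeated halving, a ball of radius $R$ is covered by at most $(2R/\rho)^{\ddim}$ balls of radius $\rho\le R$.

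An edge $e$ has \emph{level} $i\in\mathbb Z$ if $4^i\le w(e)<4^{i+1}$. For $0<\eta\le1$, two edges of level $i$ are \emph{$\eta$-parallel} if they can be written as $(u,v)$ and $(u',v')$ with $\delta(u,u'),\delta(v,v')\le\eta 4^i/4$. Throughout, we put
\[ K=(640/\eta)^{2\ddim}. \]

\begin{lemma}\label{lem:pack}
Let $S$ be a set of level-$i$ edges of $M\in\cM(n,\ddim)$, no two of them $\eta$-parallel. At most $K$ edges of $S$ have an endpoint in any given ball of radius $36\cdot4^i$.
\end{lemma}
\begin{proof}
Both endpoints of such an edge lie in the concentric ball of radius $40\cdot4^i$. Cover this ball by at most $(640/\eta)^{\ddim}$ balls of radius $\eta4^i/8$. Two edges joining the same pair of small balls would be $\eta$-parallel.
\end{proof}

The next theorem is used only for the size bound in Corollary~\ref{cor:greedy} and as the first step of the algorithm in Section~\ref{sec:fast}. It plays the latter role in \cite{FS20} too.

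\begin{theorem}[\cite{CGMZ16,GR08}]\label{thm:degree}
Given $M\in\cM(n,\ddim)$ and $0<\eta<1/2$, one can compute a $(1+\eta)$-spanner of $M$ of degree $(1/\eta)^{O(\ddim)}$ in time $(1/\eta)^{O(\ddim)}n\log n$.
\end{theorem}

\subsection{The Greedy Spanner and its Basic Properties}
Call an edge $e$ of a graph $H$ \emph{$t$-essential} if every cycle of $H$ through $e$ weighs more than $(t+1)w(e)$. Equivalently, every walk in $H$ of weight at most $t\cdot w(e)$ between the endpoints of $e$ uses $e$.

\begin{lemma}\label{lem:ess}
Suppose that edges are added to an arbitrary initial graph $H$ in non-decreasing order of weight, and that $\delta_H(u,v)>t\cdot w(u,v)$ holds just before each edge $(u,v)$ is added. Then every added edge is $t$-essential in the final graph.
\end{lemma}
\begin{proof}
Let $C$ be a cycle through an added edge $e$, and let $f$ be the edge of $C$ that was added last. Then $w(C)>(t+1)w(f)\ge(t+1)w(e)$.
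\end{proof}

The edges that the greedy algorithm adds when $\delta_H(u,v)=\infty$ are exactly those chosen by Kruskal's algorithm. This gives the following.

\begin{observation}\label{obs:mst}
The greedy spanner of $G$ contains an MST of $G$.
\end{observation}

\section{The Optimality Proofs}\label{sec:opt}

\begin{theorem}[Greedy is existentially optimal]\label{thm:opt}
Let $\cG$ be a family of $n$-vertex graphs closed under edge removal, and let $t\ge1$. The greedy $t$-spanner $H$ of any $G\in\cG$ has size at most $OPT^{sparse}_t(\cG)$ and lightness at most $OPT^{light}_t(\cG)$.
\end{theorem}
\begin{proof}
All edges of $H$ are $t$-essential, so $H$ has no $t$-spanner but itself. Thus its size is $OPT^{sparse}_t(H)$, and by Observation~\ref{obs:mst} its lightness is $OPT^{light}_t(H)$. Finally, $H\in\cG$.
\end{proof}

\begin{theorem}[Greedy is near-optimal in doubling metrics]\label{thm:near}
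Let $1\le t<2$. The greedy $t$-spanner $H$ of any $M\in\cM(n,\ddim)$ has size at most $OPT^{sparse}_t(\cM(n,2\ddim))$ and lightness at most $OPT^{light}_t(\cM(n,2\ddim))$.
\end{theorem}
\begin{proof}
We have $\delta\le\delta_H\le2\delta$. So an $M_H$-ball of radius $r$ is covered by $2^{2\ddim}$ $M$-balls of radius $r/4$, each contained in an $M_H$-ball of radius $r/2$. Hence $M_H\in\cM(n,2\ddim)$. By Observation~\ref{obs:mst}, $w(MST(M_H))\le w(MST(M))$. It therefore suffices to show that every $t$-spanner $H'$ of $M_H$ has at least the size and the weight of $H$.

For each edge $f$ of $H'$, fix a shortest path $P_f$ in $H$ between its endpoints, and let $\varphi(f)$ be a heaviest edge of $P_f$. The map $\varphi$ does not increase weights, so we only need it to be onto. Let $e$ be an edge of $H$. Join its endpoints by a path in $H'$ of weight at most $t\cdot w(e)$, and expand each edge $f$ of this path into $P_f$. As $e$ is $t$-essential, it lies on one of these paths $P_f$. Since $w(P_f)<2w(e)$, we get $\varphi(f)=e$.
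\end{proof}

\section{The Exchange Argument in Doubling Metrics}\label{sec:light}
Fix $0<\eta\le1$, a $2$-spanner $H$ of $M\in\cM(n,\ddim)$, and an MST $Z$ of $H$. In this section, \emph{essential} means $(1+\eta)$-essential in $H$. For each edge $e$, say of level $i$, choose an endpoint $u_e$ and let $B_e$ be the ball of radius $18\cdot4^i$ around $u_e$ in $M$. A set of edges is \emph{scattered} if any two of its edges of the same level have disjoint balls.

For $F\subseteq E(H)\setminus Z$, define
\[ \tau(F)=\text{the least weight of a tree in $H\setminus F$ that contains all endpoints of $F$}, \]
with $\tau(\emptyset)=0$. The tree $Z$ is a candidate, and a candidate for $F$ is also one for each subset of $F$. Hence $\tau(F')\le\tau(F)\le w(Z)$ whenever $F'\subseteq F$.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $F$ be a scattered set of essential edges outside $Z$, more than two thirds of which have level $i$. Then some $e\in F$ of level $i$ satisfies $\tau(F\setminus\{e\})\le\tau(F)-\frac\eta2 w(e)$.
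\end{lemma}
\begin{proof}
Let $T$ be a tree attaining $\tau(F)$. Its leaves are endpoints of $F$, so all degrees in the graph $T\cup F$ are at least $2$. Counting the edges of this graph gives
\[ \sum_{x}(\deg(x)-2)=2|F|-2. \]
So it has fewer than $2|F|$ \emph{branch vertices}, that is, vertices of degree at least $3$. The level-$i$ edges of $F$ give more than $2|F|/3$ disjoint balls. Hence one of these balls, $B_e$, contains at most two branch vertices.

Let $C$ be the unique cycle in $T\cup\{e\}$. Cut $C$ into arcs at its branch vertices, or at one arbitrary vertex if it has none. We claim that some arc $Q$ has $w(Q)\ge(1+\eta/2)w(e)$. If there are at most two arcs, this holds because $w(C)>(2+\eta)w(e)$. Otherwise, walk along $C$ from $u_e$ until three branch vertices have been visited. This walk leaves $B_e$ and is contained in three arcs. One of them therefore weighs more than $6\cdot4^i>\frac32w(e)$, which proves the claim.

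Delete the edges and the inner vertices of $Q$ from $T\cup\{e\}$. The deleted vertices have degree $2$ in $T\cup F$, so they meet no edge of $T\cup F$ outside $C$. What remains is thus a tree that avoids $F\setminus\{e\}$ and contains all its endpoints. Its weight is $w(T)+w(e)-w(Q)\le\tau(F)-\frac\eta2w(e)$.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $F$ be a scattered set of essential edges outside $Z$, with $m_i$ edges of level $i$. Then $\sum_i4^im_i\le\frac6\eta\, w(Z)$.
\end{lemma}
\begin{proof}
Let $F_i$ consist of the edges of $F$ of level at least $i$. Starting from $F_i$, we may remove level-$i$ edges by Lemma~\ref{lem:exchange} as long as more than $2|F_{i+1}|$ of them remain. Removing the rest does not increase $\tau$. Hence
\[ \tau(F_i)-\tau(F_{i+1})~\ge~\frac\eta2\,4^i\,\bigl(m_i-2|F_{i+1}|\bigr). \]
Sum this over all $i\in\mathbb Z$. The left side telescopes to $\tau(F)\le w(Z)$. Since
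\[ \sum_i4^i|F_{i+1}|~=~\sum_jm_j\sum_{i<j}4^i~=~\frac13\sum_j4^jm_j, \]
the right side sums to $\frac\eta6\sum_i4^im_i$.
\end{proof}

The doubling dimension enters only now, to provide a large scattered set.

\begin{theorem}[Essential edges are light]\label{thm:light}
Let $H$ be a $2$-spanner of $M\in\cM(n,\ddim)$, and let $0<\eta\le1$. The set $A$ of $(1+\eta)$-essential edges of $H$ satisfies
\[ w(A)~\le~\frac{50}{\eta}\left(\frac{640}{\eta}\right)^{2\ddim}w(MST(M)). \]
\end{theorem}
\begin{proof}
No two edges of $A$ are $\eta$-parallel. Indeed, suppose that $e=(u,v)$ and $e'=(u',v')$ are, with level $i$ and $w(e')\le w(e)$. The shortest paths in $H$ from $u$ to $u'$ and from $v'$ to $v$ each weigh at most $\eta4^i/2<w(e)$, so they avoid $e$. Together with $e'$ they form a walk from $u$ to $v$ of weight at most $(1+\eta)w(e)$ that avoids $e$, a contradiction.

Let $F$ be a maximal scattered subset of $A\setminus Z$, with $m_i$ edges of level $i$. By maximality, for each $e\in A\setminus Z$ of level $i$ there is $f\in F$ of level $i$ with $\delta(u_e,u_f)\le36\cdot4^i$. By Lemma~\ref{lem:pack}, $A\setminus Z$ then has at most $Km_i$ edges of level $i$. Lemma~\ref{lem:sum} gives
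\[ w(A)~\le~w(Z)+K\sum_i4^{i+1}m_i~\le~\frac{25K}{\eta}\,w(Z). \]
Finally, $w(Z)\le2w(MST(M))$, as one sees by replacing each edge of an MST of $M$ with a shortest path in $H$.
\end{proof}

\begin{corollary}\label{cor:greedy}
For $M\in\cM(n,\ddim)$ and $0<\eps<1/2$, the greedy $(1+\eps)$-spanner has lightness $(1/\eps)^{O(\ddim)}$ and size $(1/\eps)^{O(\ddim)}n$.
\end{corollary}
\begin{proof}
For the lightness, apply Lemma~\ref{lem:ess} and Theorem~\ref{thm:light} with $\eta=\eps$. For the size, combine Theorems~\ref{thm:degree} and~\ref{thm:near}.
\end{proof}

\section{The Approximate-Greedy Spanner is Light}\label{sec:fast}

\subsection{The Algorithm and its Lightness}
Let $M\in\cM(n,\ddim)$ and $0<\eps<1/2$, and put $\eta=\eps/5$. Following \cite{DN97,GLN02}, Algorithm \texttt{Approximate-Greedy} prunes a bounded degree spanner, and is allowed some slack in each decision. We use it in the following form.
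\begin{enumerate}
\item By Theorem~\ref{thm:degree}, compute a $(1+\eta)$-spanner $G'$ of $M$ of degree $\Delta=(1/\eta)^{O(\ddim)}$. Rescale so that its heaviest edge has weight $1$.
\item Initialize $H$ with the set $E_0$ of edges of $G'$ of weight at most $1/n$.
\item Examine the other edges $e=(u,v)$ of $G'$ in non-decreasing order of weight. Add $e$ to $H$ if $\delta_H(u,v)>(1+3\eta)w(e)$, and reject it if $\delta_H(u,v)\le(1+\eta)w(e)$. Between these thresholds, either decision is legal.
\end{enumerate}

\begin{lemma}\label{lem:approx}
Every legal run returns a $(1+\eps)$-spanner of $M$ whose degree and lightness are $(1/\eps)^{O(\ddim)}$.
\end{lemma}
\begin{proof}
The stretch is at most $(1+\eta)(1+3\eta)\le1+\eps$, and the degree is at most $\Delta$. Some two points are at distance $1$, so $w(E_0)\le\Delta\le\Delta\cdot w(MST(M))$. All other edges of $H$ are $(1+\eta)$-essential by Lemma~\ref{lem:ess}, and Theorem~\ref{thm:light} bounds their weight.
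\end{proof}

\subsection{Bounding the Running Time}
As in \cite{GLN02,FS20}, we allow real arithmetic, comparisons and indirect addressing.

\begin{lemma}\label{lem:time}
A legal run can be carried out in time $(1/\eps)^{O(\ddim)}n\log n$.
\end{lemma}
\begin{proof}
Initially all edges are unmarked. An edge that is marked when its turn comes is rejected. An unmarked edge $e=(u,v)$ of level $i$ is \emph{tested} as follows, where $r=4^i$.
\begin{enumerate}
\item[(a)] Search $G'$ from $u$ without leaving the ball of radius $8r$ around $u$ in $M$. The set $U$ of vertices reached contains every path of $G'$ from $u$ of weight at most $8r$.
\item[(b)] Let $q$ be the largest power of two with $q\le\eta r/|U|$. In a copy of the induced graph $H[U]$, round each weight $x$ up to $q(\lfloor x/q\rfloor+1)$. Add $e$ to $H$ exactly when the rounded distance from $u$ to $v$ exceeds $(1+2\eta)w(e)$.
\item[(c)] Mark the unexamined edges of $G'$ that are $\eta$-parallel to $e$. Each has an endpoint in $U$, since $G'$ is a $2$-spanner.
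\end{enumerate}

\emph{Legality.} Rounding adds at most $q|U|\le\eta w(e)$ to a simple path. So the test rejects $e$ if $\delta_H(u,v)\le(1+\eta)w(e)$, and adds it if $\delta_H(u,v)>(1+2\eta)w(e)$. This is legal, and afterwards $\delta_H(u,v)\le(1+2\eta)w(e)$.

Now consider the turn of an edge $e'=(u',v')$ marked by this test, and assume by induction that all earlier decisions were legal. The shortest paths in $G'$ from $u'$ to $u$ and from $v$ to $v'$ weigh at most $(1+\eta)\eta r/4<r$. Their edges are therefore in $E_0$ or have been examined, so each of these two distances in $H$ is at most $(1+3\eta)(1+\eta)\eta r/4\le\eta r/2$. Hence
\[ \delta_H(u',v')\le(1+2\eta)w(e)+\eta r\le(1+3\eta)w(e'), \]
and it is legal to reject $e'$.

\emph{Time.} In (b), run Dijkstra's algorithm up to distance $8r$, with one bucket for each multiple of $q$ \cite{Dial69}. There are $O(|U|/\eta)$ buckets, so the whole test takes time $O((\Delta+1/\eta)|U|)$. No two tested edges are $\eta$-parallel. By Lemma~\ref{lem:pack}, each vertex thus belongs to at most $K$ of the sets $U$ per level. The examined weights lie in $(1/n,1]$ and span $O(\log n)$ levels. All tests together take time $O((\Delta+1/\eta)Kn\log n)$, which also covers sorting the edges.

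No floor operation is needed. Every $q$ is one of the $O(\log(n/\eta))$ powers of two in $[\eta/(8n^2),1]$, and is found by repeatedly halving $r$. For each edge weight $x\le1$ of $G'$, tabulate in advance $\lfloor x/q\rfloor$ for all these $q$. Each entry follows from the previous one by a doubling and a comparison, so the table costs $O(\Delta n\log(n/\eta))$ time.
\end{proof}

Lemmas~\ref{lem:approx} and~\ref{lem:time} give the final theorem.

\begin{theorem}\label{thm:fast}
Let $M\in\cM(n,\ddim)$ and $0<\eps<1/2$. In time $(1/\eps)^{O(\ddim)}n\log n$, Algorithm \texttt{Approximate-Greedy} computes a $(1+\eps)$-spanner of $M$ whose lightness and degree are both $(1/\eps)^{O(\ddim)}$.
\end{theorem}

\noindent{\bf Remark.}
The lightness proof does not depend on our implementation. The version considered in \cite{FS20} is that of \cite{GLN02}, which makes its decisions using cluster graphs. For that version, \cite[Lemma 17]{GLN02} states that for each output edge $e\notin E_0$, the second shortest path between its endpoints in the output weighs more than $t'w(e)$, where $t'=1+\Theta(\eps)$. Since $e$ itself is a shortest path, this says that $e$ is $t'$-essential. Theorem~\ref{thm:light} with $\eta=t'-1$, and the same estimate of $w(E_0)$, give lightness $(1/\eps)^{O(\ddim)}$ for that version too.

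\end{document}
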